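# Sharp structural cut-offs in correlated scale-free networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how large the hubs of a scale-free network without loops or multiple edges can be when its average nearest-neighbor degree $k_{nn}(k)$ is prescribed. For degree exponents $2<\gamma<3$ and a broad class of profiles, we prove that such a network exists if and only if an explicit family of inequalities holds asymptotically. For $k_{nn}(k)\propto k^\alpha$ with $\gamma-3<\alpha<\gamma-2$, this gives the structural cut-off $k_s=(C\langle k^{1+\alpha}\rangle N)^{1/(2+\alpha)}$, with the exact constant $C$. For $\gamma-2\le\alpha<1$ the cut-off exponent is $1/\gamma$. We also locate the cut-off above which the Pearson coefficient must be negative. It grows as $N^{(4-\gamma)/[2\gamma(3-\gamma)]}$, faster than $N^{1/2}$.

## 1 Introduction

In a scale-free network with degree distribution $P(k)\propto k^{-\gamma}$ and $2<\gamma<3$, the second moment of the degree is controlled by the largest hubs. Their size therefore sets the epidemic and percolation thresholds of a finite system [1,2]. If the $N$ degrees are sampled independently, the largest is of the order of the natural cut-off $N^{1/(\gamma-1)}$ [2].

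Boguñá, Pastor-Satorras and Vespignani [3] observed that forbidding multiple edges imposes a second, structural, cut-off. For uncorrelated networks they found $(\langle k\rangle N)^{1/2}$, a scale that also appears in Refs. [4,5] and underlies the uncorrelated configuration model [6]. For correlated networks they placed the cut-off between $N^{1/(\gamma+1)}$ and $N^{1/(\gamma-1)}$, and argued that assortativity pushes it below $N^{1/2}$.

Later work has described rigorously the correlations that arise in particular random ensembles [7,8,9]. Those results do not say which correlations are possible at a given cut-off. Weber and Porto [10] met this question when generating networks with a prescribed average nearest-neighbor degree. They adopted an empirical cut-off and left its derivation open.

Here we derive the cut-off by optimizing over all networks with the given degrees. A flow argument gives a necessary condition, which we evaluate for flat and power-law profiles. An explicit construction shows that the condition is sufficient, so that both the exponent and the prefactor are sharp. Finally, we treat the same question for the sign of the Pearson coefficient.

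## 2 Degree correlations and earlier estimates of the cut-off

All networks below are *simple*: they have no loops or multiple edges. Let $N_k$ be the number of vertices of degree $k$, and $w_k=kN_k$ the number of edge ends in this class. Sums and sets always refer to occupied classes, and $w(T)=\sum_{k\in T}w_k$. Brackets denote averages over the $N$ vertices.

As in Ref. [3], $E_{kk'}$ is the number of edges between two classes, counted twice if $k=k'$. It satisfies

$$
\sum_{k'}E_{kk'}=w_k,\qquad r_{kk'}\equiv\frac{E_{kk'}}{N_kN_{k'}}\le1. \tag{1}
$$

The converse is the joint degree matrix theorem [11]. *A symmetric matrix of non-negative integers, with even diagonal and row sums $w_k$, is the matrix of a simple network with class sizes $N_k$ if and only if $E_{kk'}\le N_kN_{k'}$ for $k\ne k'$ and $E_{kk}\le N_k(N_k-1)$.*

Correlations are usually measured by the average nearest-neighbor degree [12],

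$$
k_{nn}(k)=\frac1{w_k}\sum_{k'}k'E_{kk'}, \tag{2}
$$

which obeys the sum rule

$$
\sum_k w_k\,k_{nn}(k)=\sum_k kw_k\equiv S. \tag{3}
$$

Earlier estimates begin by choosing the whole matrix $E$. The choice $E_{kk'}=w_kw_{k'}/(\langle k\rangle N)$ turns Eq. (1) into the cut-off of Ref. [3]. Weber and Porto added a rank-one correction to obtain $k_{nn}\propto k^\alpha$, and for $2<\gamma<3$ used the cut-off $\min\{N^{(1-\alpha)/(5-\gamma)},N^{1/(\gamma-1)}\}$.

However, many matrices share the same $k_{nn}$, and the failure of one does not exclude the others. Deciding exactly whether any of them works appears to be hard. Erdős and Miklós [13] proved NP-completeness when the sum of the neighbors' degrees is fixed for each vertex, and conjectured it when this sum is fixed for each class. We therefore allow a vanishing relative error.

Fix $2<\gamma<3$ and a distribution $P(k)=(c+o(1))k^{-\gamma}$ on the positive integers. Let the cut-off $K=K(N)$ tend to infinity, with $K\le N^{1/(\gamma-1)}/\ln^2N$. We consider any degree sequences with even sum such that $N_k=0$ when $k>K$ or $P(k)=0$, and

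$$
\sum_{k\in I}N_k=(1+o(1))\,NP(I) \tag{4}
$$

uniformly over intervals $I\subset[1,K]$ with $NP(I)\ge\ln^2N$. By Chernoff's inequality and a union bound, this holds with probability tending to one for independent samples of $P$ truncated at $K$, conditioned on an even sum.

We write $f\lesssim g$ for $f=O(g)$, $f\asymp g$ when this holds in both directions, and $f\simeq g$ for $f/g\to1$. Estimates are uniform over the classes. Put $\Omega=NK^{2-\gamma}$. Equation (4) gives $w((q/2,q])\asymp Nq^{2-\gamma}$ for all $q\le K$ larger than a constant. Summing over dyadic intervals, and using Eq. (4) again for the last relation, we get

$$
w((q,K])\lesssim Nq^{2-\gamma},\qquad \sum_{k\le q}kw_k\lesssim Nq^{3-\gamma},\qquad S\simeq\frac{cK\Omega}{3-\gamma}. \tag{5}
$$

Occupied classes of bounded degree have $N_k\asymp N$, so $\min_k w_k\to\infty$.

A *profile* is a positive function $\kappa$ on $[1,K]$, which may depend on $N$, with $\sum_kw_k\kappa(k)=S$. It is *realizable* if there are simple networks with exactly the given degrees such that

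$$
\max_k\left|\frac{k_{nn}(k)}{\kappa(k)}-1\right|\to0 .
$$

This must hold in a single network for each $N$, and for every class, including those with one vertex. A profile is *regular* if, for some fixed $\sigma>0$,

$$
(k'/k)^{\gamma-3+\sigma}\lesssim\frac{\kappa(k')}{\kappa(k)}\lesssim(k'/k)^{\gamma-2-\sigma},\qquad 1\le k\le k'\le K. \tag{6}
$$

A regular profile need not be monotone. We may and do take $\sigma\le\min\{\gamma-2,3-\gamma\}$.

## 3 Flows between degree classes and the structural cut-off

Put $s_k=k\kappa(k)$. In terms of the ratios in Eq. (1), the equality $k_{nn}=\kappa$ reads

$$
\sum_{k'}r_{kk'}w_{k'}=s_k. \tag{7}
$$

For a set $T$ of classes let $Z(T)=\sum_{k\in T}w_ks_k$, and let $Z$ be the sum over all classes. For any sets $T,U$, every symmetric non-negative solution of Eq. (7) satisfies

$$
\begin{aligned}
Z(T)+Z(U)-Z&=\sum_{k,k'}w_kr_{kk'}w_{k'}\,[\mathbf 1_T(k)+\mathbf 1_U(k')-1]\\
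&\le w(T)\,w(U)\max_{k,k'} r_{kk'}.
\end{aligned}\tag{8}
$$

Its largest entry is therefore at least

$$
\Lambda=\max_{T,U\ne\emptyset}\frac{Z(T)+Z(U)-Z}{w(T)\,w(U)}. \tag{9}
$$

Gale's flow argument [14] shows that this bound is attained. Take a left and a right copy of each class. Join a source to the left copy of $k$, and the right copy of $k$ to a sink, both with capacity $w_ks_k$. Join the left copy of $k$ to the right copy of $k'$ with capacity $\Lambda w_kw_{k'}$. A cut that keeps the left set $T$ with the source and the right set $U$ with the sink has capacity

$$
2Z-Z(T)-Z(U)+\Lambda w(T)w(U)\ge Z .
$$

By the max-flow min-cut theorem there is a flow $f$ of value $Z$. Then $r_{kk'}=(f_{kk'}+f_{k'k})/(2w_kw_{k'})$ is a symmetric solution of Eq. (7) with entries in $[0,\Lambda]$. The condition $\Lambda\le1$ is thus a degree-weighted analogue of the Erdős–Gallai inequalities [15].

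We next show that $\Lambda$ is determined by the hubs. For this step, the upper bound in Eq. (6) may be weakened to $\kappa(k')/\kappa(k)\lesssim k'/k$. We then have

$$
(k/k')^2\lesssim s_k/s_{k'}\lesssim(k/k')^{\gamma-2+\sigma},\qquad k\le k', \tag{10}
$$

and a dyadic sum gives

$$
Z([1,q])\lesssim(q/k')^\sigma\,Nk'^{\,2-\gamma}s_{k'},\qquad q\le k'\le K. \tag{11}
$$

Since the interval $(K/2,K]$ alone contributes an amount of order $\Omega s_K$, we have $Z\asymp\Omega s_K$. For a small constant $\epsilon$, the interval $(\epsilon K,K]$ carries at least $3Z/4$. Taking it for both $T$ and $U$ gives $\Lambda\gtrsim s_K/\Omega$.

Now let $(T,U)$ be a maximizing pair, and suppose that $w(T)\le\delta\Omega$ for a small constant $\delta$. The numerator in Eq. (9) is positive, so $Z(U^c)<Z(T)\lesssim\delta\Omega s_K$. On $J=(\delta^{1/2}K,K]$ we have $s_k\gtrsim\delta s_K$, and hence $w(J\setminus U)\lesssim\Omega$. On the other hand, $w(J)\gtrsim\delta^{-(\gamma-2)/2}\Omega$. For small $\delta$ it follows that $w(U)\gtrsim\delta^{-(\gamma-2)/2}\Omega$, and

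$$
\Lambda\le\frac{Z(T)}{w(T)w(U)}\lesssim\delta^{(\gamma-2)/2}\,\frac{s_K}{\Omega}.
$$

The implied constants do not depend on $\delta$, so this contradicts the lower bound when $\delta$ is small enough.

Thus $w(T)\gtrsim\Omega$, and by symmetry $w(U)\gtrsim\Omega$. The maximizing numerator equals $\Lambda w(T)w(U)$ and is at most $Z$. It is therefore of order $Z$, and

$$
w(T)\asymp w(U)\asymp\Omega,\qquad \Lambda\asymp\frac{s_K}{\Omega}=\frac{\kappa(K)}{NK^{1-\gamma}}. \tag{12}
$$

The same argument applies after either of two modifications:

* each $s_k$ is multiplied by a factor that tends uniformly to one;
* the classes $k\le K/h$ are deleted, where $h\to\infty$.

By Eq. (11), each modification changes every numerator by $o(Z)$, and neither increases a denominator. Insert the maximizing pair of the original problem into the modified one, and conversely. As both maximizing numerators are of order $Z$, *each modification changes $\Lambda$ by a factor $1+o(1)$.*

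The actual $k_{nn}$ of a simple network has $\Lambda\le1$, by Eqs. (1) and (8). The first modification therefore proves the necessity in our main result.

**Criterion.** *A regular profile is realizable if and only if*

$$
\limsup_{N\to\infty}\Lambda\le1. \tag{13}
$$

Sufficiency is proved in Section 4. Equation (12) gives the criterion a simple meaning. The number of vertices with degree of order $K$ is of order $NK^{1-\gamma}$. The natural cut-off is reached when this number falls to one, and the structural cut-off when it falls to the order of $k_{nn}(K)$.

We now evaluate $\Lambda$ for the profiles

$$
\kappa(k)=\frac{\langle k^2\rangle}{\langle k^{1+\alpha}\rangle}\,k^\alpha,\qquad \gamma-3<\alpha<1, \tag{14}
$$

whose prefactor is fixed by the sum rule. They all satisfy Eq. (10), so condition (13) is necessary for all of them. They are regular when $\alpha<\gamma-2$.

In a maximizing pair, $T$ maximizes $\sum_{k\in T}w_k[s_k-\Lambda w(U)]$. Since $s_k$ is strictly increasing, $T=(tK,K]$ for some $t$, and likewise $U=(uK,K]$. By Eq. (12), $t$ and $u$ stay in a compact subset of $(0,1)$. Put $a=\gamma-2$ and $b=3+\alpha-\gamma$. Uniformly on such a subset, Eqs. (4) and (11) give

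$$
w(T)\simeq c\Omega\,\frac{t^{-a}-1}{a},\qquad Z(T)\simeq c\Omega s_K\frac{1-t^b}{b},\qquad Z\simeq\frac{c\Omega s_K}{b}.
$$

By Eq. (5), $s_K/(c\Omega)\simeq K^{2+\alpha}/[(3-\gamma)\langle k^{1+\alpha}\rangle N]$. Substituting in Eq. (9) with $y=t^b$ and $z=u^b$, we obtain

$$
\Lambda\simeq\frac{K^{2+\alpha}}{C(\gamma,\alpha)\,\langle k^{1+\alpha}\rangle N}, \tag{15}
$$

where, with $p=(\gamma-2)/(3+\alpha-\gamma)$,

$$
C(\gamma,\alpha)=\frac{(3-\gamma)(3+\alpha-\gamma)}{(\gamma-2)^2}\ \inf_{\substack{y,z>0\\ y+z<1}}\frac{(y^{-p}-1)(z^{-p}-1)}{1-y-z}. \tag{16}
$$

The infimum is at least $16p^2/9$. This follows from $y^{-p}-1\ge p\ln(1/y)\ge2p(1-y)/(1+y)$, together with $(1-y)(1-z)\ge1-y-z$ and $(1+y)(1+z)\le9/4$.

### 3.1 Networks with a flat profile

Taking $\alpha=0$, *a flat profile is realizable if and only if $\limsup K/k_s\le1$, where*

$$
k_s=\sqrt{C(\gamma,0)\,\langle k\rangle N}. \tag{17}
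$$

The $N^{1/2}$ law of Ref. [3] thus follows from flatness alone, without assuming that the joint distribution factorizes. The prefactor is always larger than in the factorized case, since the bound above gives $C(\gamma,0)\ge16/9$. Between the two cut-offs there are networks whose joint distribution cannot factorize, although their $k_{nn}$ is asymptotically flat.

For example, at $\gamma=5/2$ we have $p=1$, and $C$ is the minimum of $1/(yz)+1/(1-y-z)$. At fixed $y+z$ this is smallest for $y=z$, and differentiation gives $y=(3-\sqrt5)/2$. Hence

$$
C(5/2,0)=\Big(\frac{1+\sqrt5}{2}\Big)^5,\qquad k_s\approx3.33\,\sqrt{\langle k\rangle N}.
$$

### 3.2 Correlated networks

Equations (13) and (15) give the general result. *For $\gamma-3<\alpha<\gamma-2$, the profile (14) is realizable if and only if $\limsup K/k_s\le1$, where*

$$
k_s=\big[C(\gamma,\alpha)\,\langle k^{1+\alpha}\rangle N\big]^{1/(2+\alpha)}. \tag{18}
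$$

In this range $\langle k^{1+\alpha}\rangle$ has a finite limit.

For $\alpha>\gamma-2$ this moment is of order $K^{2+\alpha-\gamma}$, so Eq. (13) requires $K\lesssim N^{1/\gamma}$. At $\alpha=\gamma-2$ it is of order $\ln K$, and the requirement is $K\lesssim(N\ln N)^{1/\gamma}$. Section 4.3 shows that $K=o(N^{1/\gamma})$ is sufficient in both cases. The cut-off exponent is therefore

$$
\frac{1}{\min\{2+\alpha,\ \gamma\}},\qquad \gamma-3<\alpha<1. \tag{19}
$$

These exponents fill the interval $[1/\gamma,1/(\gamma-1))$. They always exceed the empirical exponent of Ref. [10], because $(1-\alpha)(2+\alpha)\le2-\alpha<5-\gamma$. For $\alpha<\gamma-3$ or $\alpha>1$ the power law is never realizable. In the first case $\kappa(K)\to0$, and in the second $\kappa(K)/K\to(2+\alpha-\gamma)/(3-\gamma)>1$.

The expectation of Ref. [3] that assortativity cannot raise the cut-off can also be proved without assuming a functional form. *If $k_{nn}(k')\ge(1-o(1))k_{nn}(k)$ for all $k\le k'$, then $K\le(1+o(1))\sqrt{C(\gamma,0)\langle k\rangle N}$.* The flat profile shows that this constant is optimal.

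To prove it, we may assume $K\ge N^{1/2}$. Put $b=3-\gamma$ and fix $0<u\le t$ with $t^b+u^b<1$. Let $T=(tK,K]$ and $U=(uK,K]$, and let $\kappa_1$ be the value of $k_{nn}$ at the lowest class of $T$. Equation (8), applied to the actual network, gives

$$
w(T)w(U)\ge Z(T)-Z(U^c)\ge\kappa_1S\,(1-t^b-u^b-o(1)).
$$

Splitting the neighbors of $T$ at degree $q=N^{1/\gamma}=o(K)$, we also have

$$
\sum_{k\in T}w_kk_{nn}(k)\le q\,w(T)+w((q,K])\sum_{k\in T}N_k\lesssim\Omega\Big(q+\frac{q^2}{K}\Big)=o(S).
$$

The classes below $T$ thus carry almost all of the sum in Eq. (3), which forces $\kappa_1\ge(1-o(1))\langle k^2\rangle/\langle k\rangle$. Consequently the ratio in Eq. (9), computed for the *flat* profile at $(T,U)$, is at most $1+o(1)$. Optimizing over $t$ and $u$ as in Eq. (15) proves the claim.

## 4 A layered network model

Equation (7) ignores two requirements: the numbers of edges must be integers, and every vertex must have its prescribed degree. We now construct networks that meet both.

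### 4.1 From real matrices to networks

Let $k_0$ be the smallest degree with $P(k_0)>0$. Let $X$ be a real symmetric matrix with $0\le X_{kk'}\le N_kN_{k'}$, and let $\ell_k=w_k-\sum_{k'}X_{kk'}$ be the number of edge ends that it leaves free. Choose $q_k\ge1$ such that $X_{kk'}=0$ for $k'>q_k$.

*If $\ell_k\ge4$ for all $k$ and $\ell_{k_0}\gtrsim N$, then for large $N$ there is a simple network with exactly the given degrees and*

$$
k_{nn}(k)=\frac1{w_k}\sum_{k'}k'X_{kk'}+O\Big(1+\frac{q_k}{w_k}+\frac{\delta_{k,k_0}}{N}\sum_{k'}k'\ell_{k'}\Big). \tag{20}
$$

We call $\sum_{k'}k'X_{kk'}$ the *neighbor sum* of class $k$. The proof has three steps.

First, lower $X_{kk}$ to $N_k(N_k-1)$ if it exceeds this value. This frees at most $N_k$ ends and changes the neighbor sum by at most $w_k$.

Second, round by the method of Beck and Fiala [16]. The unknowns are the non-zero numbers among $X_{kk'}$, $k<k'$, and $X_{kk}/2$. For each $k$ we track the two linear forms $\sum_{k'}X_{kk'}$ and $q_k^{-1}\sum_{k'}k'X_{kk'}$. The coefficients of any one unknown in all these forms add up to at most 4.

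Call a form active if the coefficients of its non-integer unknowns add up to more than 4. As long as non-integer unknowns remain, they outnumber the active forms. We can therefore move them along a line that preserves all active forms, until one of them becomes an integer. Freeze it and repeat.

Each unknown stays between the floor and the ceiling of its initial value, so the integer upper bounds are preserved. A form changes only after it has become inactive, and hence by at most 4. The number of free ends of class $k$ is now an integer between $\ell_k-4\ge0$ and $\ell_k+5N_k$.

Third, match the free ends. Choose a constant $D\ge k_0$ with $w((D,K])\le\ell_{k_0}/2$.

* Each class $k>D$ sends all its free ends to class $k_0$.
* Each class $k_0<k\le D$ pairs its free ends internally, sending one to $k_0$ if their number is odd.
* Class $k_0$ pairs its remaining ends internally. Their number is even because the total degree is even.

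The entries modified in this step satisfy $E_{kk_0}\le kN_k\le N_kN_{k_0}$ and, for $k\le D$, $E_{kk}\le kN_k\le N_k(N_k-1)$. The joint degree matrix theorem then provides a simple network. This step adds at most $Dw_k$ to the neighbor sum of a class $k\ne k_0$, and at most $\sum_{k'}k'\ell_{k'}+O(N)$ to that of $k_0$. This proves Eq. (20).

### 4.2 Regular profiles

Let $\kappa$ be regular and satisfy Eq. (13). Equation (6) gives $\sum_{k\ge q}w_k\kappa(k)\lesssim N\kappa(1)q^{-\sigma}$, while class $k_0$ alone contributes an amount of order $N\kappa(1)$ to the sum rule. Hence $\kappa(1)\asymp S/N\asymp K^{3-\gamma}$, and

$$
K^\sigma\lesssim\kappa(k)\lesssim K^{1-\sigma},\qquad \sum_{k\ge q}w_k\kappa(k)\lesssim Sq^{-\sigma}. \tag{21}
$$

Put $h=K^{\sigma/2}$ and $\tau=1/\ln K$. Divide the classes into hubs, intermediate classes and low classes:

$$
H=\{k>K/h\},\qquad M=\{k\le K/h:\ \kappa(k)<k\},\qquad L=\{k\le K/h:\ \kappa(k)\ge k\}.
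$$

By Eq. (21), classes in $L$ have $k\lesssim K/h^2$, and all others have $k\gtrsim K^\sigma$. Equations (12) and (13) give $s_K\lesssim\Omega$, so Eq. (10) yields

$$
s_k=o(\Omega)\qquad\text{for }k\notin H. \tag{22}
$$

We define a symmetric matrix $X_{kk'}=N_kN_{k'}r_{kk'}$ on three disjoint sets of pairs, and set it to zero elsewhere.

**Edges between hubs.** Solve Eq. (7) on $H$ alone by the flow of Section 3. Deleting the other classes changes $\Lambda$ by a factor $1+o(1)$, so the entries of this solution are at most $1+o(1)$. Multiply them by a common factor $1-o(1)$ to make them at most 1.

Each hub class obtains the neighbor sum $(1-o(1))w_k\kappa(k)$. These neighbors have degree above $K/h$, so the fraction of its ends used is at most $h\kappa(k)/K\lesssim1/h$.

**Edges from intermediate classes.** For $k\in M$ let $I_k=(hk/2,hk]$, and put

$$
r_{kk'}=r_{k'k}=\frac{s_k}{w(I_k)},\qquad k'\in I_k .
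$$

These entries are $o(1)$, by Eq. (22) and $w(I_k)\gtrsim\Omega$. Class $k$ obtains exactly the neighbor sum $w_k\kappa(k)$, using a fraction at most $2\kappa(k)/(hk)\le2/h$ of its ends. No receiving class $k'$ lies in $L$, since Eq. (6) gives $\kappa(k')/k'\lesssim h^{\gamma-3}\kappa(k)/k=o(1)$.

A class $k'$ receives such edges only from classes $k<2k'/h$, each with $w(I_k)\asymp Nk'^{\,2-\gamma}$. By Eq. (11), the relative increase of its neighbor sum is at most of order

$$
\frac{Z([1,2k'/h])}{Nk'^{\,2-\gamma}s_{k'}}\lesssim h^{-\sigma}.
$$

Since $N_ks_k\le kw_k$ on $M$, the fraction of its ends that these edges use is at most of order

$$
\frac{1}{Nk'^{\,3-\gamma}}\sum_{k<2k'/h}kw_k\lesssim h^{-(3-\gamma)}.
$$

**Edges between low classes and hubs.** For $k\in L$ and $k'\in H$ put

$$
X_{kk'}=X_{k'k}=(1-\tau)\,\frac{w_k\kappa(k)\,w_{k'}}{S}.
$$

Then $r_{kk'}\le s_kK/S=o(1)$. Because $\sum_{k'\in H}k'w_{k'}\simeq S$, class $k$ obtains the neighbor sum $(1-o(1))w_k\kappa(k)$. As for edges between hubs, it uses a fraction $O(1/h)$ of its ends.

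These edges add at most $Z(L)/S$ to the mean neighbor degree of a hub class $k'$. By Eq. (11), this is $O(h^{-\sigma})\kappa(k')$. They use a fraction

$$
\frac{1-\tau}{S}\sum_{k\in L}w_k\kappa(k)
$$

of its ends. This fraction is at most $1-\tau$, and it tends to one by Eq. (21).

In total, every class has neighbor sum $(1+o(1))w_k\kappa(k)$. The first two kinds of edges use a fraction $o(\tau)$ of the ends of any class. Therefore $\tau w_k/2\le\ell_k=o(w_k)$ on $H$, and $\ell_k\simeq w_k$ elsewhere. The hypotheses of Section 4.1 hold, and

$$
\sum_kk\ell_k=o(S)=o(N\kappa(k_0)).
$$

It remains to check that $q_k/w_k=o(\kappa(k))$. On $H\cup M$ we take $q_k=hk$, so that $q_k/w_k\le h=o(\kappa(k))$.

On $L$ we take $q_k=K$. Here $k^2\le s_k\lesssim NK^{2-\gamma}$ and $k\lesssim K^{1-\sigma}$, which together give $N\gtrsim k^{2+(\gamma-2)/(1-\sigma)}$. This exponent exceeds $\gamma$, so $NP(k)$ is at least a positive power of $N$, and Eq. (4) applies to the single class $k$. Hence

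$$
w_k\kappa(k)\ge k^2N_k\asymp Nk^{2-\gamma}\ge\Omega\gtrsim K\kappa(K),
$$

and $q_k/(w_k\kappa(k))\lesssim1/\kappa(K)\to0$.

All the errors in Eq. (20) are thus $o(\kappa(k))$. This completes the proof of the criterion, and with it of Eqs. (17) and (18).

### 4.3 Strongly assortative profiles

Consider the profile (14) with $\gamma-2\le\alpha<1$ and $K=o(N^{1/\gamma})$. Fix a small $\epsilon>0$. Reserve some ends of class $k_0$ by setting $w'_{k_0}=(1-\epsilon)w_{k_0}$, and let $w'_k=w_k$ otherwise.

Group the degrees into bins with endpoints $K(1+\epsilon)^{-j}$, $j\ge0$, and label the occupied bins $1,\dots,m$ in increasing order. Let $W_i$ be the total weight $w'$ of bin $i$, and $x_i$ its mean degree under this weight. Put $g_i=Ax_i^\alpha$, with $A$ fixed by $\sum_iW_ig_i=\sum_iW_ix_i$. Then $g_i=(1+O(\epsilon))\kappa(k)$ for $k$ in bin $i$.

Since $g_i/x_i$ decreases, the partial sums $F_i=\sum_{j\le i}W_j(g_j-x_j)$ are non-negative, with $F_0=F_m=0$. We now use a device from majorization theory [17]. Let $\Delta$ be the Laplacian of the path $1,\dots,m$ with weight $F_i/(g_{i+1}-g_i)$ on the link $(i,i+1)$, and let $W=\mathrm{diag}(W_i)$. Then $(\Delta g)_i=F_{i-1}-F_i$, so

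$$
(W+\Delta)\mathbf 1=W\mathbf 1,\qquad (W+\Delta)g=Wx .
$$

The matrix $W+\Delta$ is symmetric and strictly diagonally dominant, with positive diagonal and non-positive off-diagonal entries. Its inverse is therefore non-negative. It follows that $\Pi=W(W+\Delta)^{-1}W$ is symmetric and non-negative, with $\Pi\mathbf 1=W\mathbf 1$ and $\Pi x=Wg$.

For $k$ in bin $i$ and $k'$ in bin $j$, put

$$
X_{kk'}=(1-K^{\gamma-3})\,\Pi_{ij}\,\frac{w'_kw'_{k'}}{W_iW_j}.
$$

For fixed $\epsilon$ we have $W_j\gtrsim\Omega$, and also $\Pi_{ij}\le W_i$. Hence $r_{kk'}\lesssim K^2/\Omega=K^\gamma/N\to0$. The neighbor sum of class $k$ is $(1-K^{\gamma-3})w'_kg_i$.

Every class has $w_k\gtrsim K/\ln K$. Indeed, if $NP(k)\ge\ln^2N$, then $w_k\gtrsim NK^{1-\gamma}\ge K$. Otherwise $K\ge k\gtrsim(N/\ln^2N)^{1/\gamma}$, so that $\ln K\asymp\ln N$ and $w_k\ge k\gtrsim K/\ln K$.

Thus $\ell_k\ge K^{\gamma-3}w_k\to\infty$, while $\ell_{k_0}\ge\epsilon w_{k_0}$ and $\sum_kk\ell_k=O(N)$. With $q_k=K$, the error in Eq. (20) is $O(\ln K)$. This is negligible against $\kappa(k)\ge\kappa(1)\gtrsim K^{1-\alpha}/\ln K$. We obtain networks with relative error $O(\epsilon)+o(1)$ in $k_{nn}$. Letting $\epsilon$ tend to zero slowly enough proves realizability.

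## 5 The Pearson coefficient

Assortativity is also commonly defined by the sign of the Pearson coefficient $r$ [18]. This is the sign of

$$
Z-\frac{N\langle k^2\rangle^2}{\langle k\rangle},\qquad Z=\sum_{k,k'}kk'E_{kk'}. \tag{23}
$$

Heavy tails are known to restrict the range of $r$, and even its maximum can be negative [19,20,21]. In particular, Menche, Valleriani and Lipowsky [19] studied the size scaling of its extreme values. Section 4.1 allows us to prove at which cut-off the maximum changes sign.

Assume that $K/N^{1/\gamma}\to\infty$, and put $n=(cN)^{1/\gamma}$ and $\mu(dx)=x^{-\gamma}dx$. For a fixed compact interval $J\subset(0,\infty)$ of positive length, Eq. (4) gives $(1+o(1))n\mu(J)$ vertices with degree in $nJ$. Define

$$
z_\gamma=\sup_\rho\int_0^\infty\!\!\int_0^\infty xy\,\rho(x,y)\,\mu(dx)\mu(dy). \tag{24}
$$

The supremum is over *admissible* kernels, meaning symmetric measurable $\rho$ with $0\le\rho\le1$ and $\int\rho(x,y)\mu(dy)\le x$. The indicator of $[1,2]^2$ is admissible, so $z_\gamma>0$.

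Consider two dyadic ranges of degrees, around $xn$ and $yn$, with $y\le x$. The number of edges between them is at most the number of ends in the first range, and at most the number of vertex pairs. Their contribution to $Z/n^4$ is therefore at most of order

$$
\min\{x^{3-\gamma}y,\ (xy)^{2-\gamma}\}.
$$

The two expressions cross at $y=x^{-1/(\gamma-1)}$. Summing over dyadic $y\le x$ gives a bound of order

$$
\min\{x^{4-\gamma},\ x^{-(\gamma-2)^2/(\gamma-1)}\},
$$

which is summable over dyadic $x$. The same bounds apply to admissible kernels, so $z_\gamma<\infty$. In both problems, restricting $x$ and $y$ to $[1/R,R]$ loses an amount that vanishes uniformly as $R\to\infty$.

Divide $[1/R,R]$ into finitely many cells whose endpoints have ratio at most $1+\epsilon$. Given a network, let $\rho$ be the fraction of ordered vertex pairs that are adjacent in each product of cells, and zero outside $[1/R,R]^2$. For large $N$, the degree constraints make $\rho/(1+2\epsilon)$ admissible. The restricted part of $Z$ is therefore at most $(1+O(\epsilon))z_\gamma n^4$.

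Conversely, average an admissible kernel over each product of cells with respect to $\mu\times\mu$. Call the result $\bar\rho$, extended by zero, and put

$$
X_{kk'}=\frac{N_kN_{k'}\,\bar\rho(k/n,k'/n)}{1+2\epsilon}.
$$

Then $\ell_k\gtrsim\epsilon w_k$. Apply Eq. (20) with $q_k=Rn$ for $k\le Rn$ and $q_k=1$ otherwise. This gives a network with

$$
Z=\sum_{k,k'}kk'X_{kk'}+O(S+n^3).
$$

The main term is $(1+O(\epsilon))n^4$ times the restricted integral. The error is $o(n^4)$, because $S\lesssim N^{2/(\gamma-1)}$ and $\gamma>2$. Letting $\epsilon\to0$ and $R\to\infty$, we conclude that the maximum over all simple networks with the given degrees is

$$
Z_{\max}\simeq z_\gamma\,(cN)^{4/\gamma}. \tag{25}
$$

Combining Eqs. (5), (23) and (25) gives the cut-off

$$
k_r=\Big[(3-\gamma)^2z_\gamma\,c^{4/\gamma-2}\langle k\rangle\Big]^{1/(6-2\gamma)}\,N^{\frac{4-\gamma}{2\gamma(3-\gamma)}}. \tag{26}
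$$

*For large $N$, networks with $r>0$ exist if $\limsup K/k_r<1$, and every simple network with the given degrees has $r<0$ if $\liminf K/k_r>1$.*

The exponent in Eq. (26) exceeds $1/2$ by $(\gamma-2)^2/[2\gamma(3-\gamma)]$. It reaches $1/(\gamma-1)$ at $\gamma=(1+\sqrt{17})/2\approx2.56$. From this value on, $r>0$ remains possible up to the largest cut-offs considered here. The association made in Ref. [3] between cut-off exponents above $1/2$ and disassortativity therefore holds in the sense that $k_{nn}$ must decrease somewhere, but fails for the sign of $r$.

## 6 Conclusions

For $2<\gamma<3$, a single number $\Lambda$ decides whether a regular correlation profile is asymptotically compatible with a scale-free degree sequence. For power-law profiles, the cut-off exponent is $1/\min\{2+\alpha,\gamma\}$, and Eq. (18) gives the exact prefactor when $\gamma-3<\alpha<\gamma-2$. Factorization of the joint distribution, flatness of $k_{nn}$ and non-negativity of $r$ lead to three different cut-offs. The first two differ by a constant factor, and the third has a larger exponent.

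Some questions remain open. We have not determined the prefactor for $\alpha>\gamma-2$, a logarithmic gap remains at $\alpha=\gamma-2$, and the endpoints $\alpha=\gamma-3$ and $\alpha=1$ are not treated. Our results also concern existence. They bound what any network generator can achieve, but a particular random model may depart from its target profile at a smaller cut-off.
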